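\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title{Wigner Negativity and the Wehrl Entropy of Order One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gagatsos conjectured that the $L^1$ norm of the Wigner function of a single-mode state is at most $N$, the normalized square of the integral of the square root of its Husimi function. The bound was known with $2N$ in place of $N$. We prove the conjecture for all states with $N\ge160^2$. For every state we prove it up to an additive error smaller than $0.56$, and up to a constant factor in the excess of both sides over $1$. We also find the optimal constant, $\sqrt2$, in the corresponding bilinear inequality. The exact inequality in the range $1<N<160^2$ remains open.
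\end{abstract}

\section{Introduction}

This paper compares two phase space descriptions of a quantum state. The Wigner function can be negative, and its $L^1$ norm is a standard measure of non-classicality \cite{Hudson,KZ}. The Husimi function is a probability density, and its entropies measure the area that the state occupies. We ask how much area is needed to produce a given amount of negativity. The qualitative answer is classical, so the question is one of constants.

We work with one bosonic mode. Throughout, $dz$ is Lebesgue measure on $\C$ divided by $\pi$, and $L^p$ norms refer to this measure. The Hilbert space is the Bargmann space $\F^2$ of entire functions, with scalar product $\langle g,f\rangle=\int\overline g f\,e^{-|z|^2}dz$. On it act the displacement operators and the parity:
\begin{equation}
D_af(w)=e^{\overline aw-|a|^2/2}f(w-a),\qquad \Pi f(w)=f(-w).
\end{equation}
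The vectors $e_z=D_z1$ are the coherent states. A state, that is, a density operator $\rho$, has the Husimi and Wigner functions
\begin{equation}
Q_\rho(z)=\langle e_z,\rho e_z\rangle,\qquad W_\rho(z)=2\Tr(\rho D_{2z}\Pi).
\end{equation}
We put
\begin{equation}
N(\rho)=\frac14\Big(\int\sqrt{Q_\rho(z)}\,dz\Big)^2 .
\end{equation}
Then $\log N(\rho)$ is the amount by which the R\'enyi--Wehrl entropy of order $\frac12$ exceeds its value on coherent states. The generalized Wehrl inequality \cite{Lieb78,Carlen,LS} gives $N(\rho)\ge1$, with equality only for coherent states.

Gagatsos \cite{G} conjectured the refinement
\begin{equation}\label{eq:conj}
\|W_\rho\|_{L^1}\le N(\rho),
\end{equation}
and proved it with $2N(\rho)$ on the right hand side. Senge \cite[Sec.~10.18.6]{Senge} reports a proof that coherent states are strict local maximizers of the ratio of the two sides, among pure states in any finite truncation of the number basis. Our main result is the following.

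\begin{theorem}\label{thm:main}
Let $\rho$ be a state with $N=N(\rho)<\infty$.
\begin{enumerate}[label=\arabic*)]
\item We have
\begin{equation}\label{eq:large}
\|W_\rho\|_{L^1}\le\tfrac{15}{16}N+10\sqrt N .
\end{equation}
In particular, \eqref{eq:conj} holds whenever $N\ge160^2$. Moreover, $\|W_\rho\|_{L^1}\le\frac{2\sqrt2}{\pi}N+O(N^{2/3})$, with an absolute implied constant.
\item We have
\begin{equation}\label{eq:additive}
\|W_\rho\|_{L^1}\le N+\tfrac43(\sqrt2-1)<N+0.56 .
\end{equation}
\item There is an absolute constant $C$ such that
\begin{equation}\label{eq:small}
\|W_\rho\|_{L^1}-1\le C\,(N-1).
\end{equation}
\end{enumerate}
\end{theorem}

We stress that this falls short of the full conjecture. We do not prove \eqref{eq:conj} for $1<N<160^2$, and in that range Theorem \ref{thm:main} only limits the size of a possible violation. The linear dependence on $N-1$ in \eqref{eq:small} is optimal, and $C$ cannot be smaller than $2/\pi$; see Section \ref{sec:small}.

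Let us now discuss the bilinear version of the problem. For an entire function $f$ we write
\begin{equation}
u_f(z)=|f(z)|e^{-|z|^2/2},\qquad \|f\|_1=\frac12\int u_f\,dz,\qquad \|f\|_2^2=\int u_f^2\,dz,
\end{equation}
and we let $\F^1$ be the space of $f$ with $\|f\|_1<\infty$. The pure state given by a unit vector $f$ has $Q=u_f^2$ and $N=\|f\|_1^2$. The cross-Wigner function is
\begin{equation}
W_{f,g}(\zeta)=2\langle g,D_{2\zeta}\Pi f\rangle,\qquad W_f:=W_{f,f}.
\end{equation}
The space $\F^1$ is the Bargmann image of Feichtinger's algebra, and it is well known that $W_{f,g}$ is integrable for $f,g\in\F^1$ \cite{Fei,Gro}. We determine the best constant.

\begin{theorem}\label{thm:bilinear}
For all $f,g\in\F^1$,
\begin{equation}\label{eq:bilinear}
\|W_{f,g}\|_{L^1}\le\sqrt2\,\|f\|_1\|g\|_1 ,
\end{equation}
and the constant $\sqrt2$ is optimal.
\end{theorem}

This already replaces the factor $2$ of \cite{G} by $\sqrt2$. It also shows that \eqref{eq:conj} cannot be obtained from a bilinear estimate of this form. One has to use that $f=g$, and we do so in two ways. First, the local Fourier transform of $W_f$ has the modulus of an \emph{even} entire function times a Gaussian. For even functions the inequality $\|G\|_2\le\|G\|_1$ improves by a factor $1/\sqrt2$, up to a remainder localized at the origin. This cancels the constant in \eqref{eq:bilinear} and gives \eqref{eq:additive}. Second, $W_f$ is real, so distant parts of the state interfere through a cosine. This gains a factor $2/\pi$, and $2\sqrt2/\pi<1$.

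Two ingredients are standard. The formula for the windowed Fourier transform of a Wigner function, and its use together with the Cauchy--Schwarz inequality, belong to time-frequency analysis; see \cite[Ch.~14]{Gro}. Rotating two copies of a function is a familiar device in the study of Gaussian optimizers \cite{Carlen,Lieb90}. The proof of \eqref{eq:small} uses, in addition, the stability theorem of Frank, Nicola and Tilli \cite{FNT}.

The paper is organized as follows. Section \ref{sec:prep} collects known formulas and reduces the problem to pure states. Section \ref{sec:entire} contains the inequality for even entire functions. In Section \ref{sec:cross} we prove Theorem \ref{thm:bilinear} and \eqref{eq:additive}. Sections \ref{sec:large} and \ref{sec:small} treat states of large and of small entropy, respectively.

\section{Preparations}\label{sec:prep}

\subsection{Wigner functions}

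We refer to \cite{Zhu} for the spaces $\F^1\subset\F^2$. Polynomials are dense in both. For $f\in\F^2$ we have $u_f\le\|f\|_2$, and $u_f$ vanishes at infinity. Multiplication by $w$ is adjoint to differentiation. The operators $D_a$ are unitary and satisfy
\begin{equation}\label{eq:weyl}
D_aD_b=e^{i\im(\overline ab)}D_{a+b},\qquad \Pi D_a=D_{-a}\Pi,\qquad u_{D_af}(z)=u_f(z-a).
\end{equation}
It follows that
\begin{equation}\label{eq:cov}
W_{D_af,D_bg}(\zeta)=e^{2i\im((\overline a-\overline b)\zeta)+i\im(\overline ba)}\,W_{f,g}\big(\zeta-\tfrac{a+b}2\big).
\end{equation}
We also have $W_{g,f}=\overline{W_{f,g}}$ and $\int W_f\,d\zeta=\|f\|_2^2$ for $f\in\F^1$. Directly from the definition,
\begin{equation}\label{eq:vac}
W_{f,1}(\zeta)=2e^{-2|\zeta|^2}f(2\zeta).
\end{equation}
Differentiating $D_{2\zeta}$ gives $\partial_{\overline\zeta}D_{2\zeta}=wD_{2\zeta}+D_{2\zeta}w$ and $\partial_\zeta D_{2\zeta}=-\partial_wD_{2\zeta}-D_{2\zeta}\partial_w$. Hence, if $wf,f',wg,g'\in\F^2$,
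\begin{equation}\label{eq:der}
\partial_\zeta W_{f,g}=W_{f',g}-W_{f,wg},\qquad \partial_{\overline\zeta}W_{f,g}=W_{f,g'}-W_{wf,g}.
\end{equation}

\begin{lemma}\label{lem:planch}
For $f,g\in\F^2$ we have
\begin{equation}\label{eq:fourier}
W_{f,g}(\zeta)\,e^{-2|\zeta|^2}=2\int\overline{g(w)}f(-w)\,e^{-|w|^2}e^{4i\im(\overline\zeta w)}\,dw .
\end{equation}
Consequently, for every $z\in\C$,
\begin{equation}\label{eq:planch}
\int|W_{f,g}(\zeta)|^2e^{-4|\zeta-z|^2}d\zeta=\int u_g(z+w)^2u_f(z-w)^2\,dw .
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:fourier} are continuous in $f,g\in\F^2$, so we may take polynomials. The operator $e^{-|a|^2/2}D_a$ is multiplication by $e^{\overline aw}$ followed by the substitution $w\mapsto w-a$. This substitution is adjoint to multiplication by $e^{-\overline aw}$. Therefore
\[
\langle g,D_ah\rangle=e^{|a|^2/2}\int\overline g\,h\,e^{\overline aw-a\overline w}e^{-|w|^2}dw .
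\]
Taking $a=2\zeta$ and $h=\Pi f$ gives \eqref{eq:fourier}. The transformation $k\mapsto2\int k(w)e^{4i\im(\overline\zeta w)}dw$ is unitary on $L^2$, which proves \eqref{eq:planch} for $z=0$. The general case follows from \eqref{eq:cov} with $a=b=-z$.
\end{proof}

\subsection{Reduction to pure states}

The following observation is the reduction to pure states of \cite{G}, in the form that we need.

\begin{lemma}\label{lem:mixed}
Let $\Phi$ be concave and non-decreasing on $[1,\infty)$. If $\|W_\rho\|_{L^1}\le\Phi(N(\rho))$ for all pure states with $N(\rho)<\infty$, then the same holds for all states with $N(\rho)<\infty$.
\end{lemma}

\begin{proof}
Write $\rho=\sum_jp_j\rho_j$ with $\rho_j$ pure and $p_j>0$. The reverse Minkowski inequality in $L^{1/2}$ gives $\sum_jp_jN(\rho_j)\le N(\rho)$. By the triangle inequality and Jensen's inequality,
\[
\|W_\rho\|_{L^1}\le\sum_jp_j\Phi(N(\rho_j))\le\Phi(N(\rho)).\qedhere
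\]
\end{proof}

\section{Norms of entire functions}\label{sec:entire}

Part 1) of the next proposition is a special case of the results of \cite{Carlen,Lieb90}. We include a short proof, because part 2) is obtained by refining it. For $0<t<1$ we write $G^{(t)}(w)=G(tw)$.

\begin{proposition}\label{prop:even}
Let $G\in\F^1$.
\begin{enumerate}[label=\arabic*)]
\item We have $\|G\|_2\le\|G\|_1$.
\item If $G$ is even, then
\begin{equation}\label{eq:even1}
2\|G\|_2^2\le\|G\|_1^2+\|G^{(1/\sqrt2)}\|_2^2 ,
\end{equation}
and
\begin{equation}\label{eq:even2}
\sqrt2\,\|G\|_2\le\|G\|_1+(\sqrt2-1)\|G^{(1/2)}\|_1 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The map $(z,w)\mapsto(z+w,z-w)$ has real Jacobian $4$. Thus
\begin{equation}\label{eq:double}
\|G\|_1^2=\iint|G(z+w)G(z-w)|\,e^{-|z|^2-|w|^2}\,dw\,dz .
\end{equation}
For fixed $z$, the function $w\mapsto|G(z+w)G(z-w)|$ is subharmonic. Its mean over any circle centered at $0$ is therefore at least $|G(z)|^2$. Inserting this into \eqref{eq:double} proves 1).

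If $G$ is even, the integrand in \eqref{eq:double} is symmetric in $z$ and $w$. The integral is then twice the integral over $\{|w|<|z|\}$. For fixed $z$ this region is a disc centered at $0$, so the same argument applies:
\begin{equation}
\|G\|_1^2\ge2\int|G(z)|^2e^{-|z|^2}\big(1-e^{-|z|^2}\big)dz=2\|G\|_2^2-\|G^{(1/\sqrt2)}\|_2^2 .
\end{equation}
This is \eqref{eq:even1}.

To prove \eqref{eq:even2}, put $x=\|G\|_2$, $m=\|G\|_1$ and $l=\|G^{(1/2)}\|_1$. Circular means of $|G|$ increase with the radius, so $l\le m$. By orthogonality of monomials and by 1),
\[
\|G^{(1/\sqrt2)}\|_2^2=\langle G,G^{(1/2)}\rangle\le xl .
\]
Hence $2x^2\le m^2+xl$, that is, $x\le\frac14\big(l+\sqrt{l^2+8m^2}\big)$. The right hand side is convex in $l$, and it equals $m/\sqrt2$ at $l=0$ and $m$ at $l=m$. Bounding it by the chord gives \eqref{eq:even2}.
\end{proof}

Both \eqref{eq:even1} and \eqref{eq:even2} are equalities for constant $G$.

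\section{The cross-Wigner function}\label{sec:cross}

Let $f,g\in\F^1$. For $z\in\C$ we introduce the entire function
\begin{equation}
G_z(w)=(D_{-z}g)\big(\tfrac w{\sqrt2}\big)\,(D_{-z}f)\big(-\tfrac w{\sqrt2}\big).
\end{equation}
It satisfies $u_{G_z}(\sqrt2w)=u_g(z+w)u_f(z-w)$. A change of variables gives
\begin{subequations}
\begin{align}
\|G_z\|_1&=\int u_g(z+w)u_f(z-w)\,dw,\label{eq:G1}\\
\|G_z\|_2^2&=2\int u_g(z+w)^2u_f(z-w)^2\,dw,\label{eq:G2}\\
\|G_z^{(1/2)}\|_1&=4\int u_g(z+w)u_f(z-w)\,e^{-3|w|^2}dw .\label{eq:G3}
\end{align}
\end{subequations}
In particular $G_z\in\F^1$, and
\begin{equation}\label{eq:intG}
\int\|G_z\|_1\,dz=\|f\|_1\|g\|_1 .
\end{equation}

\begin{lemma}\label{lem:window}
We have $\|W_{f,g}\|_{L^1}\le\sqrt2\int\|G_z\|_2\,dz$.
\end{lemma}

\begin{proof}
The function $4e^{-4|\zeta|^2}$ has integral $1$. By the Cauchy--Schwarz inequality,
\begin{align*}
\|W_{f,g}\|_{L^1}&=\iint|W_{f,g}(\zeta)|\,4e^{-4|\zeta-z|^2}d\zeta\,dz\\
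&\le\int\Big(\int|W_{f,g}(\zeta)|^2\,4e^{-4|\zeta-z|^2}d\zeta\Big)^{1/2}dz .
\end{align*}
By \eqref{eq:planch} and \eqref{eq:G2}, the inner integral equals $2\|G_z\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bilinear}]
The inequality follows from Lemma \ref{lem:window}, part 1) of Proposition \ref{prop:even}, and \eqref{eq:intG}.

For optimality, let $0<s<1$ and take the oppositely squeezed states $f=e^{sw^2/2}$ and $g=e^{-sw^2/2}$. Then $\|f\|_1=\|g\|_1=(1-s^2)^{-1/2}$. For $w=x+iy$ we have $\overline{g(w)}f(-w)=e^{2isxy}$, and the Gaussian integral \eqref{eq:fourier} gives
\begin{equation}
|W_{f,g}(\zeta)|=\frac2{\sqrt{1+s^2}}\exp\Big(-2\,\frac{1-s^2}{1+s^2}\,|\zeta|^2\Big).
\end{equation}
Thus $\|W_{f,g}\|_{L^1}=\sqrt{1+s^2}\,\|f\|_1\|g\|_1$. Let $s\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2)]
By Lemma \ref{lem:mixed} it suffices to consider a unit vector $f\in\F^1$. For $g=f$ every $G_z$ is even. Lemma \ref{lem:window}, \eqref{eq:even2} and \eqref{eq:intG} give
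\begin{equation}
\|W_f\|_{L^1}\le\|f\|_1^2+(\sqrt2-1)\int\|G_z^{(1/2)}\|_1\,dz .
\end{equation}
For each $w$ we have $\int u_f(z+w)u_f(z-w)\,dz\le\|f\|_2^2=1$. By \eqref{eq:G3}, the last integral is therefore at most $4\int e^{-3|w|^2}dw=\frac43$.
\end{proof}

\section{States of large entropy}\label{sec:large}

In this section we decompose a state into localized pieces. The cross-Wigner function of two distant pieces is a plane wave with a slowly varying amplitude, and only its real part contributes to $W_f$. We first quantify the resulting gain.

\begin{lemma}\label{lem:cos}
Let $A\colon\C\to\C$ be of class $C^1$, with $A$ and $\nabla A$ integrable. Let $\varphi$ be a real affine function with $k=|\nabla\varphi|>0$, and let $\partial_e$ be the derivative in the direction $e=\nabla\varphi/k$. Then
\begin{equation}
\|\re(e^{i\varphi}A)\|_{L^1}\le\frac2\pi\Big(\|A\|_{L^1}+\frac1k\|\partial_eA\|_{L^1}\Big).
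\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(\theta)=\int_0^\theta(|\cos t|-\frac2\pi)\,dt$. This function is odd, $\pi$-periodic and of class $C^1$. Define $\Theta(te^{i\theta})=t\gamma(\theta)$ for $t\ge0$. Away from the origin, $|\nabla\Theta|^2=\gamma^2+\gamma'^2$.

On $[0,\frac\pi2]$ we have $\gamma=\sin\theta-\frac{2\theta}\pi$, so $(\gamma^2+\gamma'^2)'=-\frac{4\theta}\pi\gamma'$. Hence $\gamma^2+\gamma'^2$ first decreases and then increases on this interval. Its values at the endpoints are $(1-\frac2\pi)^2$ and $(\frac2\pi)^2$. It follows that $\Theta$ is Lipschitz with constant $\frac2\pi$.

Put $X=e^{i\varphi}A$, so that $\partial_eX=ikX+e^{i\varphi}\partial_eA$. The derivative of $\Theta$ at $X\ne0$ in the direction $iX$ is $|\re X|-\frac2\pi|X|$. Therefore, almost everywhere,
\begin{equation}
\partial_e\,\Theta(X)\ge k\big(|\re X|-\tfrac2\pi|X|\big)-\tfrac2\pi|\partial_eA| .
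\end{equation}
On the set $\{X=0\}$ this holds because the left hand side vanishes almost everywhere there. The function $\Theta(X)$ is locally Lipschitz and integrable, with integrable gradient. So the left hand side has integral zero, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:large}
For every unit vector $f\in\F^1$ and every $0<r<1$ we have, with $N=\|f\|_1^2$,
\begin{equation}\label{eq:rbound}
\|W_f\|_{L^1}\le\frac{2\sqrt2}\pi\,\frac4{(1+r)^2}\big(N+\Lambda_r\sqrt N\big),\qquad \Lambda_r=\sqrt{\frac{2\pi}{1-r^2}}+\sqrt e .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: localization.} For $a\in\C$ let
\[
h_a(w)=(1-r)(D_{-a}f)(rw),\qquad f_a=D_ah_a .
\]
Then
\begin{equation}\label{eq:uh}
u_{h_a}(w)=(1-r)\,u_f(a+rw)\,e^{-(1-r^2)|w|^2/2}.
\end{equation}
Setting $\kappa(w)=\frac{1-r}2e^{-(1-r^2)|w|^2/2}$, we obtain
\begin{equation}\label{eq:beta}
\beta(a):=\|h_a\|_1=\int u_f(a+rw)\kappa(w)\,dw,\qquad\int\kappa\,dw=\frac1{1+r}.
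\end{equation}
In particular $\beta$ is integrable. Explicitly,
\[
f_a(w)=(1-r)\,e^{(1-r)\overline a(w-a)}f\big(rw+(1-r)a\big).
\]
The reproducing formula for the weight $(1-r)e^{-(1-r)|a|^2}$, applied to the entire function $a\mapsto f(rw+(1-r)a)$, shows that $\int f_a\,da=f$. The integral converges in $\F^1$. By Theorem \ref{thm:bilinear}, $W_f=\iint W_{f_a,f_b}\,da\,db$ in $L^1$. Since $W_f$ is real,
\begin{equation}\label{eq:decomp}
\|W_f\|_{L^1}\le\iint\|\re W_{f_a,f_b}\|_{L^1}\,da\,db .
\end{equation}

\emph{Step 2: derivatives of the pieces.} For an entire function $h$, the derivative of $D_{-z}h$ at $0$ is $e^{-|z|^2/2}(h'(z)-\overline zh(z))$. Cauchy's estimate on the unit circle therefore gives
\[
u_{h'}(z)\le|z|\,u_h(z)+\frac{\sqrt e}{2\pi}\int_0^{2\pi}u_h(z+e^{i\theta})\,d\theta .
\]
Thus $\|h'\|_1\le\|wh\|_1+\sqrt e\,\|h\|_1$. Together with \eqref{eq:uh}, this yields
\begin{equation}\label{eq:betastar}
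\|wh_a\|_1+\|h_a'\|_1\le\beta^*(a):=\int u_f(a+rw)\,(2|w|+\sqrt e)\,\kappa(w)\,dw ,
\end{equation}
and a Gaussian integral gives $\int(2|w|+\sqrt e)\kappa\,dw=\Lambda_r/(1+r)$. We have $\|u_f\|_{L^1}=2\sqrt N$ and $\|u_f\|_{L^2}=1$. By Minkowski's inequality,
\begin{equation}\label{eq:norms}
\|\beta\|_{L^1}=\frac{2\sqrt N}{1+r},\quad\|\beta\|_{L^2}\le\frac1{1+r},\quad\|\beta^*\|_{L^1}=\frac{2\Lambda_r\sqrt N}{1+r},\quad\|\beta^*\|_{L^2}\le\frac{\Lambda_r}{1+r}.
\end{equation}

\emph{Step 3: one pair of pieces.} Let $a\ne b$. By \eqref{eq:cov}, $W_{f_a,f_b}=e^{i\varphi}A$, where $\varphi$ is affine with $|\nabla\varphi|=2|a-b|$ and $A$ is a translate of $W_{h_a,h_b}$. Theorem \ref{thm:bilinear} gives $\|A\|_{L^1}\le\sqrt2\,\beta(a)\beta(b)$. Every derivative in a unit direction satisfies $|\partial_eA|\le|\partial_\zeta A|+|\partial_{\overline\zeta}A|$. Hence \eqref{eq:der}, \eqref{eq:betastar} and Theorem \ref{thm:bilinear} give
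\[
\|\partial_eA\|_{L^1}\le\sqrt2\,\big(\beta^*(a)\beta(b)+\beta(a)\beta^*(b)\big).
\]
We apply Lemma \ref{lem:cos} and insert the result into \eqref{eq:decomp}:
\begin{equation}\label{eq:pairs}
\|W_f\|_{L^1}\le\frac{2\sqrt2}\pi\Big(\|\beta\|_{L^1}^2+\iint\frac{\beta^*(a)\beta(b)}{|a-b|}\,da\,db\Big).
\end{equation}

\emph{Step 4: the remainder.} For $R>0$ we have $\frac1{|a|}\le\frac1R+(\frac1{|a|}-\frac1R)_+$, and the last function has integral $R$. By Young's inequality and \eqref{eq:norms},
\[
\iint\frac{\beta^*(a)\beta(b)}{|a-b|}\,da\,db\le\frac{\Lambda_r}{(1+r)^2}\Big(\frac{4N}R+R\Big).
\]
Choosing $R=2\sqrt N$ and substituting into \eqref{eq:pairs} proves \eqref{eq:rbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1)]
For fixed $r$, the right hand side of \eqref{eq:rbound} is concave and increasing in $N$. By Lemma \ref{lem:mixed}, the bound holds for mixed states too. For $r=0.96$ we have $\sqrt{1-r^2}=0.28$, and
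\[
\frac{2\sqrt2}\pi\,\frac4{(1+r)^2}=0.93743\ldots<\frac{15}{16},\qquad\Lambda_r<10.61<\frac{16}{15}\cdot10 .
\]
This gives \eqref{eq:large}, whose right hand side is at most $N$ exactly when $\sqrt N\ge160$. The asymptotic bound follows by taking $r=1-\frac12N^{-1/3}$.
\end{proof}

\section{States of small entropy}\label{sec:small}

We need the following stability result \cite{FNT}. For every convex function $\Phi\colon[0,1]\to\mathbb R$ that is not linear and has $\Phi(0)=0$, there is $c_\Phi>0$ such that all states satisfy
\[
\int\Phi(Q_\rho)\,dz\le\int\Phi(e^{-|z|^2})\,dz-c_\Phi\inf_{z}\big(\Tr\big|\rho-|e_z\rangle\langle e_z|\big|\big)^2 .
\]
For a pure state the infimum equals $4(1-\max Q_\rho)$. With $\Phi(t)=-\sqrt t$ we obtain, for unit vectors $f\in\F^1$,
\begin{equation}\label{eq:stab}
1-\max u_f^2\le C\,(\|f\|_1^2-1).
\end{equation}
Here and below, $C$ denotes absolute constants.

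\begin{proof}[Proof of Theorem \ref{thm:main}, part 3)]
By Lemma \ref{lem:mixed} we may take a unit vector $f$. By \eqref{eq:additive} we may assume $N=\|f\|_1^2\le2$. After a displacement and a change of phase, $f(0)=c:=\max u_f$. Since $1=\int u_f^2\le2c\sqrt N$, we have $c^2\ge\frac18$.

Let $\E$ denote expectation with respect to the probability measure $\frac12e^{-|w|^2/2}dw$. Write
\[
f=cF,\qquad F=1+h,\qquad\delta=\E|F|-1\ge0 .
\]
Then $c(1+\delta)=\sqrt N$, so $\delta\le3$. By \eqref{eq:stab},
\begin{equation}\label{eq:delta}
2c^2\delta\le N-c^2\le C(N-1).
\end{equation}

Consider the function
\[
\Psi(\xi)=\big(|\xi|-\re\xi\big)+\big(|\xi|-1-\log|\xi|\big),\qquad\xi\in\C .
\]
It is positive except at $\xi=1$, near which it equals $\frac12|\xi-1|^2+O(|\xi-1|^3)$. It grows at least linearly at infinity and tends to $+\infty$ at $0$. Hence $|\xi-1|^2/(1+|\xi-1|)\le C\,\Psi(\xi)$. The mean value property gives $\E F=1$, and subharmonicity gives $\E\log|F|\ge0$. Thus $\E\Psi(F)\le2\delta$, and
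\begin{equation}\label{eq:hsq}
\E\frac{|h|^2}{1+|h|}\le C\delta .
\end{equation}

We draw two consequences. The negative part $(1+2\re h)_-$ vanishes unless $|h|\ge\frac12$, and is therefore at most $6|h|^2/(1+|h|)$. Also, $\|h\|_1=\E|h|\le2+\delta\le5$, so the Cauchy--Schwarz inequality gives $\|h\|_1^2\le6\,\E\frac{|h|^2}{1+|h|}$. By \eqref{eq:hsq},
\begin{equation}\label{eq:two}
\E(1+2\re h)_-+\|h\|_1^2\le C\delta .
\end{equation}

By \eqref{eq:vac},
\[
c^{-2}W_f(\zeta)=2e^{-2|\zeta|^2}\big(1+2\re h(2\zeta)\big)+W_h(\zeta).
\]
Since $\int W_f\,d\zeta=1$, Theorem \ref{thm:bilinear} and \eqref{eq:two} yield
\[
\|W_f\|_{L^1}-1=2\int(W_f)_-\,d\zeta\le2c^2\Big(\E(1+2\re h)_-+\sqrt2\,\|h\|_1^2\Big)\le Cc^2\delta .
\]
We conclude by \eqref{eq:delta}.
\end{proof}

Finally, let us explain why the order of \eqref{eq:small} is optimal. Fix $\varepsilon>0$ and consider the normalization of $e_0+\varepsilon e_a$ as $|a|\to\infty$. By \eqref{eq:cov} and \eqref{eq:vac}, its Wigner function consists of two Gaussians and a Gaussian modulated by a cosine, with asymptotically disjoint supports. Therefore
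\[
\|W\|_{L^1}-1\to\frac4\pi\,\frac\varepsilon{1+\varepsilon^2},\qquad N-1\to\frac{2\varepsilon}{1+\varepsilon^2}.
\]
The best constant in \eqref{eq:small} is thus at least $2/\pi$, even if $N$ is restricted to be close to $1$. Conjecture \eqref{eq:conj} asserts that it is at most $1$.

\end{document}
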